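\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ee}{\mathbf e}
\newcommand{\mL}{\mathcal L}
\newcommand{\Dev}{\mathrm{Dev}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mmod}{/\!\!/}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\ps}[1]{[\![#1]\!]}

\title{Norms along coverings and stringy power operations}
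\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define multiplicative norms along finite coverings in Devoto's
equivariant Tate $K$-theory, by a formula that involves no choices. We use
them to give a short proof of Ganter's theorem that this theory has elliptic
power operations for which the Witten genus is an $H_\infty$-map. The formula
of Dijkgraaf, Moore, Verlinde and Verlinde follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The elliptic genus $\phi(M)$ of a closed complex manifold determines the
orbifold elliptic genera of all its symmetric powers. Dijkgraaf, Moore,
Verlinde and Verlinde \cite{DMVV} derived this from string theory, in the form
\begin{equation}\label{DMVV-Eqn}
  \sum_{n\geq0}\phi_\orb(M^n\mmod\Sigma_n)\,t^n
  =\exp\Big(\sum_{n\geq1}T_n(\phi(M))\,t^n\Big),
\end{equation}
with $T_n$ the $n$th Hecke operator. Borisov and Libgober \cite{BL} gave a
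proof within algebraic geometry, and Tamanoi \cite{Tam} studied the underlying
decomposition of orbifold mapping spaces. Ganter \cite{Gan06} showed that such
a formula expresses the compatibility of a genus with power operations. In
\cite{Gan07} she constructed power operations on Devoto's equivariant Tate
$K$-theory $K_\Dev$ \cite{Dev} and established this compatibility for the
Witten genus. Our purpose is to give a simpler proof of her result.

We begin with the notion of power operation used there.

\begin{Def}[{\cite[Def.~5.1]{Gan07}}]\label{hinf-Def}
Let $E_G$ be a family of multiplicative equivariant cohomology theories,
indexed by the finite groups. An \emph{$H_\infty$-structure} on it consists of
natural maps $P_n\colon E_G(X)\to E_{G\wr\Sigma_n}(X^n)$, for $n\geq0$, such
that for $\xi\in E_G(X)$ and $\eta\in E_H(Y)$
\begin{enumerate}
\item[(a)] $P_0(\xi)=1$ and $P_1(\xi)=\xi$;
\item[(b)] $P_{j+k}(\xi)$ restricts to $P_j(\xi)\boxtimes P_k(\xi)$ on
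  $(G\wr\Sigma_j)\times(G\wr\Sigma_k)$;
\item[(c)] $P_{jk}(\xi)$ restricts to $P_j(P_k(\xi))$ on
  $(G\wr\Sigma_k)\wr\Sigma_j$;
\item[(d)] $P_n(\xi)\boxtimes P_n(\eta)$ restricts to $P_n(\xi\boxtimes\eta)$
  on $(G\times H)\wr\Sigma_n$.
\end{enumerate}
\end{Def}

An element $\xi\in K_{\Dev,G}(\pt)$ has a character $\xi(g,h;\tau)$, where $g$
and $h$ commute and $q=e^{2\pi i\tau}$. Power operations give rise to Hecke
operators (Section~\ref{Hecke-Sec}), and they are called \emph{elliptic} if
these are the Hecke operators defined by isogenies. Let $\phi_G$ be the
equivariant Witten genus on complex cobordism, written
$\mathrm{Td}^{\mathrm{string}}_G$ in \cite[Def.~5.12]{Gan07}.

\begin{Thm*}[{Ganter \cite[Thm.~5.11, Thm.~5.13, \S5.4]{Gan07}}]
There are operations $P_n$ on $K_\Dev$ with the following properties.
\begin{enumerate}
\item They form an $H_\infty$-structure.
\item The Witten genus is an $H^2_\infty$-map: the $P_n$ take Thom classes to
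  Thom classes, and $P_n\circ\phi_G=\phi_{G\wr\Sigma_n}\circ P_n$ on
  $\MU_G^{2*}$.
\item They are elliptic: their Hecke operators act on characters by
  \begin{equation}\label{Hecke-Eqn}
    T_n(\xi)(g,h;\tau)=\frac1n\sum_{kN=n}\ \sum_{0\leq m<k}
    \xi\Big(g^k,\,g^{-m}h^N;\,\frac{N\tau+m}{k}\Big).
  \end{equation}
\end{enumerate}
\end{Thm*}

Like \cite{Gan07}, we define the operations on vector bundles. Accordingly,
our spaces are compact Hausdorff. We allow pairs, so as to include Thom spaces.

\subsection{Plan}
Section~\ref{Thom-Sec} describes $K_\Dev$ and its Thom classes in terms of
complexes. Section~\ref{Norm-Sec} contains the main idea. Let $p\colon Y\to X$
be a finite covering of $G$-spaces, and let $g$ fix $x\in X$. To an orbit $O$
of $g$ in $p^{-1}(x)$ we attach an eigenspace $V_O$ of $g$ in a direct sum
over \emph{all} points of $O$. The norm $N_pV$ is the tensor product of the
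$V_O$. Since no point of $O$ is preferred, $G$ acts on the norm with no
further work. One elementary lemma about the eigenspaces then shows that norms
compose and that they preserve Koszul complexes.

In Section~\ref{Power-Sec} we define $P_n$ as the norm along
$X^n\times\{1,\dots,n\}\to X^n$ and prove the three parts of the theorem
(Theorems~\ref{hinf-Thm}, \ref{Witten-Thm} and \ref{Hecke-Thm}). The
operations are the same as Ganter's, integrally (Remark~\ref{compare-Rem}).
Section~\ref{DMVV-Sec} deduces \eqref{DMVV-Eqn}. The appendix states the
classical facts that we quote. No result of \cite{Gan07} enters the proofs.

Here is how this compares with earlier proofs. The argument of \cite{Gan07}
selects a first element in each cycle of a permutation. It then has to compute
centralizers in wreath products, to introduce an auxiliary theory for strings
of each length, and to follow the selections through iterated symmetric
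powers. Huan's construction for quasi-elliptic cohomology \cite{Huan} uses
explicit formulas and an intermediate groupoid for each element of the wreath
product. The shortest earlier construction that we know is Ganter's second one
\cite{Gan13}, which applies to general orbifolds. It rests on two equivalences
of groupoids. The first writes the inertia groupoid of the total symmetric
power as the total symmetric power of a groupoid of cycles. The second
identifies the groupoid of $k$-cycles with the inertia groupoid with a $k$th
root of its canonical automorphism adjoined.

We need none of these decompositions, equivalences or auxiliary theories.
Lemma~\ref{orbit-Lem} takes their place. The norm of a $G$-equivariant object
is again $G$-equivariant, so the structure of wreath products plays no part in
its construction or in its properties.

\subsubsection{Attribution}
The theorem, the rotation condition and the Thom class are from \cite{Gan07}.
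That a twisted sector is a tensor product over cycles, with energies divided
by the cycle length, is the idea of \cite{DMVV}. Eigenspaces related to our
$V_O$ arise in the computation of internal symmetric powers in \cite{Gan13}.

Norms and their relation to power operations go back to Evens \cite{Eve}; see
also \cite{GM}. The plan of pulling back the universal $n$-sheeted covering,
and of deriving the axioms from base change, is that of Barthel, Berwick-Evans
and Stapleton \cite{BBS}. They apply it to functions on moduli of closed
bordisms and obtain operations on complexified theories. Our contribution is
the formula \eqref{VO-Eqn}, which makes this plan work integrally in $K_\Dev$,
and the proofs that result from it.

Tensor powers of complexes and the trace formula for Adams operations are due
to Atiyah \cite{Ati66}, and the passage from Thom classes to cobordism is due
to tom Dieck \cite{tD68}. Berwick-Evans and Guo \cite{BG} treat Thom classes
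in twisted $K$-theory by an argument with Clifford algebras, similar to ours
with exterior algebras. Our Section~\ref{DMVV-Sec} repeats the counting
argument of \cite{Gan06}.

\subsection{Notation index}
Groups are finite and act on the left. A \emph{complex} is a bounded complex
of complex vector bundles of finite rank. Tensor products obey the Koszul sign
rule, so a tensor product over a finite set needs no ordering of that set.

\medskip
\noindent
\begin{tabular}{@{}p{2.6cm}p{12.6cm}@{}}
$C_g$ & the centralizer of $g$,\\
$DE$, $SE$, $X^E$ & the disc bundle, sphere bundle and Thom space of $E\to X$,\\
$\ee(a)$ & $e^{2\pi ia}$,\\
$IX$ & the $G$-space $\{(x,g)\mid gx=x\}$, with $h(x,g)=(hx,hgh^{-1})$,\\
$\ul n$ & the set $\{1,\dots,n\}$,\\
$X\mmod G$ & the translation groupoid; maps of these are continuous functors,\\
$(X,A)^n$ & $X^n$ relative to the points with at least one coordinate in $A$,\\
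$Y_x$ & the fibre over $x$ of a covering $Y\to X$.
\end{tabular}

\section{Thom classes}\label{Thom-Sec}

This section sets up the objects that occur in the theorem.

\subsection{Tate $K$-theory via complexes}

\begin{Def}
A \emph{Tate complex} on $X\mmod G$ is a family $V=(V^a)_{a\in\QQ_{\geq0}}$ of
$G$-equivariant complexes on $IX$ satisfying the \emph{rotation condition}:
\[
  g\text{ acts on the fibre }V^a_{(x,g)}\text{ as the scalar }\ee(a).
\]
We call $a$ the \emph{weight}. For a closed invariant subspace $A\subset X$,
we say that $V$ is \emph{acyclic over $A$} if all its fibres over $IA$ are
acyclic. The group $K_{\Dev,G}(X,A)$ consists of the classes
\[
  [V]=\sum_a[V^a]\,q^a\ \in\ K_G(IX,IA)\ps{q^{1/|G|}}
\]
of the Tate complexes that are acyclic over $A$.
\end{Def}

We have $K_G(IX)=\bigoplus_{[g]}K_{C_g}(X^g)$, so this is the theory of
\cite[Def.~3.1]{Gan07}. We write $\xi_{[g]}$ for the component of $\xi$ over
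$X^g$. By excision, $K_{\Dev,G}(X,A)$ is the reduced theory of $X/A$.

Only weights in $\frac1{|G|}\ZZ$ can occur. Hence tensor products of Tate
complexes, in which weights add, have finite rank in each weight. They define
the products in $K_\Dev$. A map $f\colon X'\mmod G'\to X\mmod G$ takes a point
with an automorphism to a point with an automorphism, so Tate complexes pull
back along $f$.

\begin{Lem}\label{class-Lem}
Two Tate complexes $V$ and $V'$ have the same class in $K_{\Dev,G}(X,A)$ if
and only if there are acyclic Tate complexes $F$ and $F'$ such that
$V\oplus F$ and $V'\oplus F'$ are the two ends of a Tate complex on
$X\times[0,1]$ that is acyclic over $A\times[0,1]$.
\end{Lem}

\begin{proof}
Apply \ref{Segal-Fact} in each weight $a$. Then replace the acyclic complexes
and the homotopy by the direct summands on which, over the points $(x,g)$, the
element $g$ acts as $\ee(a)$.
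\end{proof}

\subsection{Koszul complexes}
Let $E$ be a complex $G$-vector bundle on $X$. The Fourier modes of its loops
form a Tate complex $\mL E$, concentrated in degree zero:
\[
  (\mL E)^0_{(x,g)}=\ker(g-1\mid E_x),\qquad
  (\mL E)^a_{(x,g)}=\ker(g-\ee(a)\mid E_x\otimes_\RR\CC)\quad(a>0).
\]
An invariant section $s$ of $E$ gives a section of $(\mL E)^0$. The Koszul
complex
\[
  U(E,s)=\big(\Lambda^\bullet\mL E,\ s\wedge-\big)
\]
is a Tate complex, and it is acyclic wherever $s\neq0$. It commutes with
pull-backs and turns direct sums into tensor products.

\begin{Def}
The \emph{Thom class} $u(E)\in K_{\Dev,G}(DE,SE)$ is the class of the Koszul
complex of the tautological section over $DE$.
\end{Def}

Separating weight zero from the positive weights gives
\begin{equation}\label{Thom-Eqn}
  u(E)_{[g]}=u^K(E^g)\cdot\prod_{a>0}
  \Lambda_{-q^a}\big(\ker(g-\ee(a)\mid E\otimes_\RR\CC)\big),
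\end{equation}
where $u^K$ is the Thom class of $K$-theory. This is the class of
\cite[Def.~5.12]{Gan07}.

\subsection{The Witten genus}
For a complex representation $W$, multiplication by $u(W)$ is a bijection
\[
  K_{\Dev,G}(X,A)\longrightarrow K_{\Dev,G}\big((DW,SW)\times(X,A)\big).
\]
Indeed, the first factor in \eqref{Thom-Eqn} gives the Bott isomorphism
\ref{Bott-Fact}. This respects the eigenspaces of $g$, because $g$ acts
trivially on $W^g$. The remaining factors define an element of
$K_{\Dev,G}(\pt)$ with constant term $1$, which is a unit.

A class $\mu\in\MU_G^{2d}(X,A)$ is represented by a pointed $G$-map
$f\colon S^W\wedge X/A\to B^E$, as recalled in \ref{MU-Fact}. The
\emph{Witten genus} $\phi_G(\mu)\in K_{\Dev,G}(X,A)$ is the unique class with
\begin{equation}\label{genus-Eqn}
  u(W)\cdot\phi_G(\mu)=f^*u(E).
\end{equation}
It does not depend on $f$, since $u$ is natural and multiplicative. This is
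the natural transformation that sends the Thom classes of cobordism to the
classes $u(E)$. As in \cite{Gan07}, the periodicity element $u(\CC)$ serves to
identify all even degrees of $K_\Dev$ with degree zero.

\section{Norms along coverings}\label{Norm-Sec}

In this section $p\colon Y\to X$ is a $G$-equivariant finite covering, possibly
with empty fibres, and $V$ is a Tate complex on $Y\mmod G$.

\subsection{Orbits}
Let $(x,g)\in IX$, and let $O\subset Y_x$ be an orbit of $g$, with $k$
elements. For every $y\in O$ the pair $(y,g^k)$ is a point of $IY$, and $g$
permutes these points. We set
\begin{equation}\label{VO-Eqn}
  V_O^a=\Big\{v\in\bigoplus_{y\in O}V^{ka}_{(y,g^k)}\ \Big|\ gv=\ee(a)\,v\Big\}.
\end{equation}

\begin{Lem}\label{orbit-Lem}\
\begin{enumerate}
\item[(i)] For each $y\in O$, the projection $V_O^a\to V^{ka}_{(y,g^k)}$ is an
  isomorphism of complexes.
\item[(ii)] Let $C=(C^a)$ be a family of complexes of vector spaces, with $g$
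  acting on $C^a$ as $\ee(a)$. Suppose given isomorphisms
  $\theta_y\colon C^a\to V^{ka}_{(y,g^k)}$, for all $a$ and all $y\in O$, such
  that $g\theta_y=\theta_{gy}g$. Then $(\theta_y)_{y\in O}$ is an isomorphism
  $C\to V_O$.
\end{enumerate}
\end{Lem}

\begin{proof}
The equation in \eqref{VO-Eqn} says that $v_{gy}=\ee(-a)\,gv_y$ for all
$y\in O$. So any one component determines the others. That component is
arbitrary, because after $k$ steps we return to $\ee(-ka)\,g^kv_y$, which is
$v_y$ by the rotation condition. This proves (i). In (ii) we have
$\theta_{gy}(c)=\ee(-a)\,g\theta_y(c)$ for $c\in C^a$. Thus $(\theta_y)$ maps
$C$ to $V_O$, and it is an isomorphism by (i).
\end{proof}

\begin{Def}
The \emph{norm} of $V$ along $p$ is the Tate complex on $X\mmod G$ with fibres
\[
  (N_pV)_{(x,g)}=\bigotimes_{O}V_O,
\]
where $O$ runs through the orbits of $g$ in $Y_x$.
\end{Def}

Locally on $X^g$ the covering is trivial and $g$ permutes its sheets in a
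fixed way. So these fibres form a complex of vector bundles in each weight. An
element $h\in G$ acts by carrying $O$ to $hO$ and $V_O$ to $V_{hO}$. The
element $g$ preserves each $O$ and acts on $V_O^a$ as $\ee(a)$, so the rotation
condition holds.

The isomorphisms in the rest of this section are defined on fibres without
choices. They are therefore $G$-equivariant, and the same local
trivializations show that they are continuous.

\begin{Exa}
Let $G=\ZZ/n$, let $p$ be the map $G\to\pt$, and let $V$ have graded dimension
$c(q)$. At an element of order $k$, the graded dimension of $N_pV$ is
$c(q^{1/k})^{n/k}$.
\end{Exa}

Norms have the following three properties.
\begin{enumerate}
\item[(N1)] \emph{Base change.} Let $f\colon X'\mmod G'\to X\mmod G$ be a map.
  Let $p'\colon Y'=X'\times_XY\to X'$ be the induced covering, where an arrow
  $\gamma$ of $X'\mmod G'$ acts on the second coordinate as $f(\gamma)$. Let
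  $\tilde f\colon Y'\mmod G'\to Y\mmod G$ be the projection. Then
  $f^*N_pV\cong N_{p'}\tilde f^*V$.
\item[(N2)] \emph{Disjoint unions.} We have $N_\id V=V$. The norm along the
  empty covering is $1$, and the norm along a disjoint union of coverings is
  the tensor product of the norms.
\item[(N3)] \emph{Products.} We have $N_p(V\otimes V')\cong N_pV\otimes N_pV'$.
\end{enumerate}
In (N1), the map $\tilde f$ identifies the fibres, their orbits, and the spaces
\eqref{VO-Eqn}. Property (N2) is part of the definition. For (N3), apply
Lemma~\ref{orbit-Lem}(ii) to $C=V_O\otimes V'_O$ and the tensor products of the
projections.

\begin{Prop}\label{class-Prop}
For a closed invariant subspace $B\subset Y$, the norm induces a map
$N_p\colon K_{\Dev,G}(Y,B)\to K_{\Dev,G}(X,p(B))$.
\end{Prop}

\begin{proof}
A tensor product with an acyclic factor is acyclic. So if $V$ is acyclic over
$B$, then $N_pV$ is acyclic over $p(B)$, by Lemma~\ref{orbit-Lem}(i). It
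remains to check the two relations of Lemma~\ref{class-Lem}. The norm along
$p\times[0,1]$ takes homotopies to homotopies. If $F$ is acyclic, expand
$\bigotimes_O(V_O\oplus F_O)$. This writes $N_p(V\oplus F)$ as the direct sum
of $N_pV$ and the Tate complex formed by the terms with at least one factor
$F_O$, which is acyclic.
\end{proof}

\subsection{Iterated norms}

\begin{Prop}\label{iterated-Prop}
Let $r\colon Z\to Y$ be a second equivariant finite covering, and let $V$ be a
Tate complex on $Z\mmod G$. Then $N_{pr}V\cong N_pN_rV$.
\end{Prop}

\begin{proof}
Fix $(x,g)\in IX$ and an orbit $O\subset Y_x$ of size $k$. Let $R$ run through
the orbits of $g$ in $r^{-1}(O)$. For $y\in O$, the sets $R\cap Z_y$ are
exactly the orbits of $g^k$ in $Z_y$, and $|R|=k\,|R\cap Z_y|$. Discarding the
components outside $Z_y$ therefore gives a map
\[
  V_R^a\longrightarrow V^{ka}_{R\cap Z_y},
\]
whose target is formed over the point $(y,g^k)$ of $IY$. It commutes with the
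projection to any $z\in R\cap Z_y$, so it is an isomorphism by
Lemma~\ref{orbit-Lem}(i). Taking the tensor product over $R$, we get
isomorphisms
\[
  \theta_y\colon\Big(\bigotimes_RV_R\Big)^a\longrightarrow(N_rV)^{ka}_{(y,g^k)}
\]
with $g\theta_y=\theta_{gy}g$. By Lemma~\ref{orbit-Lem}(ii),
$\bigotimes_RV_R\cong(N_rV)_O$. Now take the tensor product over $O$.
\end{proof}

\subsection{Norms of Koszul complexes}
Let $E$ be a complex $G$-vector bundle on $Y$ with an invariant section $s$.
The bundle $p_*E$ on $X$ has fibres $\bigoplus_{y\in Y_x}E_y$, and it has the
section $p_*s(x)=(s(y))_{y\in Y_x}$.

\begin{Prop}\label{Koszul-Prop}
We have $N_pU(E,s)\cong U(p_*E,p_*s)$.
\end{Prop}

\begin{proof}
Fix $(x,g)$ and an orbit $O$ of size $k$. If $gv=\ee(a)v$, then
$g^kv=\ee(ka)v$, and $g^k$ preserves each $E_y$ with $y\in O$. Hence
$(\mL E)^a_O$ is the whole $\ee(a)$-eigenspace of $g$ on
$\bigoplus_{y\in O}E_y\otimes_\RR\CC$ if $a>0$, and on $\bigoplus_{y\in O}E_y$
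if $a=0$. Thus
\[
  \mL(p_*E)_{(x,g)}=\bigoplus_O(\mL E)_O\qquad\text{and}\qquad
  p_*s(x)=\sum_Os_O,
\]
where $s_O=(s(y))_{y\in O}$. It follows that the fibre of $U(p_*E,p_*s)$ is the
tensor product of the complexes $C_O=(\Lambda^\bullet(\mL E)_O,\,s_O\wedge-)$.
The projections $(\mL E)_O\to(\mL E)_{(y,g^k)}$ are isomorphisms that multiply
weights by $k$ and send $s_O$ to $s(y)$. Applying Lemma~\ref{orbit-Lem}(ii) to
their exterior powers gives $C_O\cong U(E,s)_O$.
\end{proof}

\section{Power operations}\label{Power-Sec}

We now specialize to the universal covering with $n$ sheets.

\subsection{Stringy power operations}
An element $(\ul g,\sigma)$ of $G\wr\Sigma_n$ sends $\ul x\in X^n$ to
$(g_ix_{\sigma^{-1}(i)})_i$, and it acts on $\ul n$ through $\sigma$. Consider
the maps
\[
  X^n\mmod(G\wr\Sigma_n)\xleftarrow{\ p_n\ }
  (X^n\times\ul n)\mmod(G\wr\Sigma_n)\xrightarrow{\ \ev_n\ }X\mmod G.
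\]
Here $p_n$ is the projection. The functor $\ev_n$ sends the object $(\ul x,i)$
to $x_i$, and the arrow $(\ul g,\sigma)$ with source $(\ul x,i)$ to
$g_{\sigma(i)}$.

\begin{Def}
The \emph{$n$th stringy power operation} is
\[
  P_n=N_{p_n}\circ\ev_n^*\colon\ K_{\Dev,G}(X,A)\longrightarrow
  K_{\Dev,G\wr\Sigma_n}\big((X,A)^n\big).
\]
\end{Def}

It is well defined by Proposition~\ref{class-Prop}. By (N1), it is natural for
maps of pairs and for homomorphisms of groups.

\begin{Thm}\label{hinf-Thm}
The operations $P_n$ form an $H_\infty$-structure on $K_\Dev$.
\end{Thm}

\begin{proof}
Axiom (a) is contained in (N2).

For (b), restrict to $(G\wr\Sigma_j)\times(G\wr\Sigma_k)$. Then $p_{j+k}$
becomes the disjoint union of the pull-backs of $p_j$ and $p_k$, compatibly
with the evaluation maps. Apply (N1) and (N2).

For (c), pull back $p_k$ along $\ev_j\colon((X^k)^j\times\ul j)\mmod
((G\wr\Sigma_k)\wr\Sigma_j)\to X^k\mmod(G\wr\Sigma_k)$. The result is the first
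of the two coverings
\[
  (X^k)^j\times\ul j\times\ul k\xrightarrow{\ r\ }(X^k)^j\times\ul j
  \xrightarrow{\ p_j\ }(X^k)^j.
\]
By (N1) and Proposition~\ref{iterated-Prop},
\[
  P_jP_kV=N_{p_j}\ev_j^*N_{p_k}\ev_k^*V
  \cong N_{p_jr}\,(\ev_k\circ\widetilde{\ev}_j)^*V.
\]
Under $\ul j\times\ul k\cong\ul{jk}$, the maps $p_jr$ and
$\ev_k\circ\widetilde{\ev}_j$ are the restrictions of $p_{jk}$ and $\ev_{jk}$
to $(G\wr\Sigma_k)\wr\Sigma_j$. So the right-hand side is the restriction of
$P_{jk}V$.

An external product is a tensor product of two pull-backs, so (d) follows from
(N3) and naturality.
\end{proof}

\begin{Rem}\label{compare-Rem}
To recover the description in \cite{Gan07}, let $w=(\ul g,\sigma)$ fix $\ul x$.
The orbits $O$ of $w$ in the fibre of $p_n$ are the cycles of $\sigma$. Choose
a base point $i$ in each cycle. By Lemma~\ref{orbit-Lem}(i), the factor of
$P_nV$ belonging to a $k$-cycle is then the fibre of $V$ at $x_i$ and the
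product of the entries of $\ul g$ around the cycle, with $q$ replaced by
$q^{1/k}$.

Let $c$ centralize $w$, and choose $m$ so that $w^{-m}c$ takes the base point
of $O$ to that of $cO$. Then $c$ maps the factor of $O$ to the factor of $cO$.
In weight $a$ it does so by the element $\ev_n(w^{-m}c)$ of $G$, times the
scalar $\ee(ma)$, which is rotation by $m$. These are the factors and the
centralizer action prescribed in \cite[Thm.~4.3, Def.~5.9, Def.~5.10]{Gan07}.
Hence $P_n$ is Ganter's $P_n^{\mathrm{string}}$.
\end{Rem}

\subsection{Compatibility with the Witten genus}

\begin{Thm}\label{Witten-Thm}
For every complex $G$-vector bundle $E$ we have $P_n(u(E))=u(E^n)$. Moreover,
$P_n(\phi_G(\mu))=\phi_{G\wr\Sigma_n}(P_n(\mu))$ for all
$\mu\in\MU_G^{2d}(X,A)$.
\end{Thm}

\begin{proof}
The bundle $(p_n)_*\ev_n^*E$ is $E^n$, so Proposition~\ref{Koszul-Prop} gives
$P_nU(E,s)\cong U(E^n,s^n)$. Apply this to the tautological section over $DE$.
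Since $(DE,SE)^n$ is the disc and sphere pair of $E^n$ for the maximum norm,
we obtain the first claim.

Let $f\colon S^W\wedge X/A\to B^E$ represent $\mu$. Then $f^{\wedge n}$
represents $P_n(\mu)$, by \ref{MU-Fact}. Apply $P_n$ to \eqref{genus-Eqn}. By
(d), naturality and the first claim, the result is
\[
  u(W^n)\cdot P_n(\phi_G(\mu))=(f^{\wedge n})^*u(E^n).
\]
This is the equation that defines $\phi_{G\wr\Sigma_n}(P_n(\mu))$.
\end{proof}

\subsection{Hecke operators}\label{Hecke-Sec}
Let $\xi\in K_{\Dev,G}(X)$, and let $\alpha=(\sigma,\rho)$ be a commuting pair
in $\Sigma_n$. Pull back $P_n(\xi)$ along the diagonal
$X\mmod(G\times\Sigma_n)\to X^n\mmod(G\wr\Sigma_n)$. The component at
$(g,\sigma)$ is a series of virtual $C_g$-bundles on $X^g$ with a fibrewise
action of $\rho$. We define $\psi_\alpha(\xi)_{[g]}$ to be the trace of $\rho$
on it, in the sense of \ref{trace-Fact}. Following \cite[Def.~5.14]{Gan07}, put
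\[
  T_n(\xi)=\frac1n\sum_\alpha\psi_\alpha(\xi),
\]
where $\alpha$ runs through the conjugacy classes of commuting pairs that act
transitively on $\ul n$.

Such a class is a transitive $\ZZ^2$-set, and is determined by its stabilizer,
a sublattice of index $n$. The sublattice has a unique basis $(k,0)$, $(-m,N)$
with $kN=n$ and $0\leq m<k$. Then $\sigma$ has $N$ cycles of length $k$, which
$\rho$ permutes cyclically, and $\rho^N=\sigma^m$.

\begin{Thm}\label{Hecke-Thm}
Let $\alpha$ correspond to $(k,N,m)$. Write
$\xi_{[g^k]}|_{X^g}=\sum_{b,\lambda}\xi_{b,\lambda}\,q^b$, where $g$ acts on
$\xi_{b,\lambda}\in K_{C_g}(X^g)$ as the scalar $\lambda$. Then
\[
  \psi_\alpha(\xi)_{[g]}=\sum_{b,\lambda}\ee(mb/k)\,\lambda^{-m}\,
  \psi^N(\xi_{b,\lambda})\,q^{Nb/k},
\]
where $\psi^N$ is the Adams operation. For $X=\pt$, the operator $T_n$ is given
by \eqref{Hecke-Eqn}.
\end{Thm}

\begin{proof}
Let $\xi=[V]$, and abbreviate $(\ev_n^*V)_O$ to $V_O$. If $O$ is one cycle of
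$\sigma$, we have to find the trace of $\rho$ on
\[
  V_O\otimes\rho V_O\otimes\dots\otimes\rho^{N-1}V_O.
\]
By Lemma~\ref{orbit-Lem}(i), the $C_g$-complex $V_O^{b/k}$ is the restriction
of $V^b$ to $X^g\times\{g^k\}$. Forget the differentials, and split $V_O$ into
bundles $F$ according to the degree $d$, the weight $b/k$ and the eigenvalue
$\lambda$ of $g$. Since $(g,\sigma)$ acts on $F$ as $\ee(b/k)$, the element
$\rho^N=\sigma^m$ acts on $F$ as $\ee(mb/k)\lambda^{-m}$.

Expand the tensor product accordingly. The summands that $\rho$ moves
contribute nothing to the trace. The others are
$F\otimes\rho F\otimes\dots\otimes\rho^{N-1}F\cong F^{\otimes N}$. On such a
summand, $\rho$ is the cyclic permutation, times $\ee(mb/k)\lambda^{-m}$, times
the Koszul sign $(-1)^{d(N-1)}$. The summand has weight $Nb/k$ and is counted
with the sign $(-1)^{dN}$. By \ref{trace-Fact}, it contributes
\[
  (-1)^d\,\ee(mb/k)\,\lambda^{-m}\,\psi^N[F]\,q^{Nb/k}.
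\]
Summing over $F$ proves the first claim.

Let $X=\pt$. The character $\xi(g,h;\tau)$ is the trace of $h$ on $\xi_{[g]}$,
with $q^b=\ee(b\tau)$. The trace of $h$ on
$\lambda^{-m}\psi^N(\xi_{b,\lambda})$ equals that of $g^{-m}h^N$ on
$\xi_{b,\lambda}$. Therefore
\[
  \psi_\alpha(\xi)(g,h;\tau)=\xi\Big(g^k,\,g^{-m}h^N;\,\frac{N\tau+m}k\Big),
\]
and summing over $\alpha$ gives \eqref{Hecke-Eqn}.
\end{proof}

Sublattices of index $n$ classify the isogenies of degree $n$ onto an elliptic
curve, and the right-hand side of \eqref{Hecke-Eqn} is the Hecke operator
defined by pulling back $G$-bundles along these isogenies \cite{Gan09}. So the
$P_n$ are elliptic. This completes the proof of the theorem stated in the
introduction.

\section{The DMVV formula}\label{DMVV-Sec}

The total symmetric power of $\xi\in K_{\Dev,G}(X)$ is
\[
  \mathrm{Sym}_t(\xi)=\sum_{n\geq0}\frac{t^n}{n!}\sum_\alpha\psi_\alpha(\xi),
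\]
where $\alpha$ now runs through all commuting pairs in $\Sigma_n$. As in the
definition of $T_n$, the coefficients are tensored with $\QQ$.

\begin{Prop}\label{exp-Prop}
We have $\mathrm{Sym}_t(\xi)=\exp\big(\sum_{n\geq1}T_n(\xi)\,t^n\big)$.
\end{Prop}

\begin{proof}
A commuting pair $\alpha$ makes $\ul n$ into a $\ZZ^2$-set
$\coprod_L(\ZZ^2/L)^{\sqcup r_L}$, where $L$ runs through the sublattices of
finite index $n_L$. Write $\psi_L$ for the operation belonging to $\ZZ^2/L$. By
axiom (b), $\psi_\alpha(\xi)=\prod_L\psi_L(\xi)^{r_L}$. The $\ZZ^2$-set has
$\prod_Ln_L^{r_L}r_L!$ automorphisms, so it arises from
$n!/\prod_Ln_L^{r_L}r_L!$ pairs. Hence
\[
  \mathrm{Sym}_t(\xi)
  =\prod_L\sum_{r\geq0}\frac1{r!}\Big(\frac{\psi_L(\xi)\,t^{n_L}}{n_L}\Big)^r
  =\exp\Big(\sum_L\frac{\psi_L(\xi)\,t^{n_L}}{n_L}\Big).\qedhere
\]
\end{proof}

The orbifold genus of a closed complex $G$-manifold $M$ is
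$\phi_\orb(M\mmod G)=\frac1{|G|}\sum_{gh=hg}\phi_G(M)(g,h;\tau)$.

\begin{Cor}
Let $M$ be a closed complex manifold, with $\phi(M)=\sum_jc(j)q^j$. Then
\eqref{DMVV-Eqn} holds, and both sides are equal to
$\prod_{j\geq0,\,k\geq1}(1-q^jt^k)^{-c(jk)}$.
\end{Cor}

\begin{proof}
Theorem~\ref{Witten-Thm} gives $\phi_{\Sigma_n}(M^n)=P_n(\phi(M))$. So the
left-hand side of \eqref{DMVV-Eqn} is $\mathrm{Sym}_t(\phi(M))$, and
Proposition~\ref{exp-Prop} applies. Carrying out the sum over $m$ in
\eqref{Hecke-Eqn} gives
$T_n(\phi(M))=\sum_{kN=n}\frac1N\sum_jc(jk)\,q^{jN}$, which yields the product.
\end{proof}

\appendix
\section{Facts from equivariant $K$-theory and cobordism}

\subsection{Complexes}\label{Segal-Fact}
Let $(X,A)$ be a compact $G$-pair. By \cite[\S3]{Seg}, every element of
$K_G(X,A)$ is the class of an equivariant complex that is acyclic over $A$. Two
such complexes have the same class if and only if, after the addition of
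acyclic complexes, they are the two ends of an equivariant complex on
$X\times[0,1]$ that is acyclic over $A\times[0,1]$. Products are given by
tensor products. If $A$ is empty, the class of a complex is the alternating sum
of its terms.

\subsection{Bott periodicity}\label{Bott-Fact}
The Thom class $u^K(E)$ is the class of the Koszul complex of the tautological
section over $DE$. For a complex representation $W$, multiplication by $u^K(W)$
is an isomorphism $K_G(X,A)\to K_G((DW,SW)\times(X,A))$; see \cite{Ati68} and
\cite[\S3]{Seg}.

\subsection{Traces}\label{trace-Fact}
Let $\rho$ be an automorphism of finite order of a $G$-vector bundle on $X$,
with eigenbundles $F_\lambda$. Its \emph{trace} is
$\sum_\lambda[F_\lambda]\otimes\lambda$, in the tensor product of $K_G(X)$ with
the ring generated by the roots of unity. It is additive and multiplicative. It
vanishes if $\rho$ cyclically permutes $r>1$ summands that make up the bundle,
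since then $F_\lambda\cong F_{\ee(1/r)\lambda}$ for all $\lambda$.

The trace of the cyclic permutation of $F^{\otimes N}$ is $\psi^N[F]$
\cite[\S\S1--2]{Ati66}. This is an identity between Schur functors, so it holds
for equivariant bundles. On characters, $\psi^N(\chi)(h)=\chi(h^N)$.

\subsection{Cobordism}\label{MU-Fact}
By the definition of equivariant cobordism \cite{tD70}, a class
$\mu\in\MU_G^{2d}(X,A)$ is represented by a pointed $G$-map
$f\colon S^W\wedge X/A\to B^E$. Here $W$ is a complex representation, and $E$
is a complex $G$-vector bundle of rank $d+\dim_\CC W$ over a compact space $B$,
which may be taken to be a Grassmannian. Representatives are identified under
homotopy, bundle maps and suspension by complex representations. The class
$P_n(\mu)$ is, by definition, represented by
\[
  f^{\wedge n}\colon S^{W^n}\wedge(X/A)^{\wedge n}\longrightarrow(B^n)^{E^n};
\]
see \cite{tD68,GM}. A closed complex $G$-manifold $M$ defines a class through
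its Pontrjagin--Thom collapse. The $n$th smash power of that map is the
collapse for $M^n$, so $P_n[M]=[M^n]$.

\end{document}
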